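\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\Dir}{\mathrm D}
\newcommand{\low}{\mathrm{low}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

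\title{Almost-sure quenched KAM tori near every equilibrium\\
of an analytic wave equation with a spatial white-noise potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation
\[
 u_{tt}-u_{xx}+Vu+f(x,u)=0
\]
on $(0,\pi)$ with Dirichlet conditions. The potential $V$ is a spatial
Gaussian white noise, and $f$ is any real-analytic function that is not
affine in $u$. We prove that, almost surely, every equilibrium is
nondegenerate and is accumulated by real-analytic reducible invariant
$b$-tori, for every choice of $b$ oscillating modes. The excluded actions
have relative measure at most $\exp(-\nu^{-\beta})$ in $[\nu,2\nu]^b$,
for every $\beta<1/(2b+1)$. Dong, Jian and Yuan obtained such tori near
the zero equilibrium, for odd $f=\kappa u^3+O(u^5)$ with $\kappa\ne0$,
and with the bound $O(\nu^\beta)$, $\beta<1/6$. Among the consequences,
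the defocusing cubic equation almost surely has normally elliptic tori of
every finite dimension, and the focusing cubic equation almost surely has
tori of arbitrarily large amplitude.
\end{abstract}

\medskip
\noindent\textbf{Keywords.}
Nonlinear wave equation; white-noise potential; quenched KAM theory;
twist condition; nontrivial equilibria; exponentially small measure.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
37K55, 35L71, 60H40, 34L40.

\tableofcontents

\section{Introduction}
This paper concerns the Dirichlet problem for the real wave equation
\begin{equation}\label{eq:NLW}
 u_{tt}+A_Vu+f(x,u)=0,\qquad A_V=-\partial_x^2+V,\qquad
 V=\rho\,\partial_xB,\qquad 0<x<\pi.
\end{equation}
Here $\rho\ne0$ and $B$ is a standard Brownian motion in the space
variable. The function $f$ is real analytic on a neighborhood of
$[0,\pi]\times\R$. We assume only that the equation is nonlinear:
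\begin{equation}\label{eq:nonlinear}
 f_{uu}\not\equiv0.
\end{equation}

KAM theory for wave equations goes back to Kuksin \cite{Kuksin} and Wayne
\cite{Wayne}; see \cite{ChierchiaYou} for periodic boundary conditions.
In these works the potential supplies the parameters of the iteration.
When the potential is fixed first, the actions have to move the
frequencies, and a twist condition must be verified. This has been done
for particular leading terms of $f$. P\"oschel \cite{PoschelWave} treated
a cubic term with a constant potential, and Gao and Liu \cite{GaoLiu} a
quintic term. Yuan treated a cubic term in the presence of hyperbolic
modes \cite{Yuan2003} and with a prescribed smooth potential
\cite{Yuan2006}. Berti and Bolle \cite{BertiBolle} considered
$f=a(x)u^3+O(u^4)$ on tori of any dimension, for generic smooth pairs
$(V,a)$. A degenerate KAM theory with the mass as parameter is developed
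in \cite{BBM}. Infinite-dimensional tori, as in \cite{CongYuan,BGR}, are
not considered here.

Our starting point is the theorem of Dong, Jian and Yuan
\cite[Theorem~1.1]{DJYwave}, which builds on their papers
\cite{DJYspec,DJYnls}. They assume that $f=f(u)$ is odd and that
$f=\kappa u^3+O(u^5)$ with $\kappa\ne0$. For almost every $V$ and every
set of $b$ positive modes, they construct invariant $b$-tori near $u=0$.
The excluded actions have relative measure $O(\nu^\beta)$ in
$[\nu,2\nu]^b$, for $\beta<1/6$. We remove the hypotheses on the form of
$f$, replace $u=0$ by an arbitrary equilibrium, and make the excluded
measure exponentially small.

An \emph{equilibrium} is a real $u_*\in H^1_0(0,\pi)$ with
$A_Vu_*+f(\cdot,u_*)=0$. We associate with it
\begin{equation}\label{eq:W}
 W=V+f_u(\cdot,u_*),\qquad g_j=\frac1{j!}\,\partial_u^jf(\cdot,u_*)\quad(j\ge2).
\end{equation}
Let $\lambda_1<\lambda_2<\cdots$ and $\phi_n$ be the eigenvalues and real
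normalized eigenfunctions of $A_W$, and let $h$ be the number of negative
eigenvalues. Put $\mu_n=\sqrt{\lambda_n}$, with $\mu_n=i\sqrt{-\lambda_n}$
when $\lambda_n<0$. The \emph{twist order} $d$ is defined as follows. If
$u_*\ne0$, then $d=1$. If $u_*=0$, then $d$ is the least positive integer
for which $g_{d+1}\not\equiv0$ or $g_{2d+1}\not\equiv0$. For example, at
the zero equilibrium of $f=u^p$ one has $d=(p-1)/2$ for odd $p$ and
$d=p-1$ for even $p$. For a finite set $J$ of positive modes and
$\xi\in(0,\infty)^J$, the linearized equation has the torus
\begin{equation}\label{eq:linear-torus}
 u=u_*+\sum_{j\in J}\sqrt{2\xi_j/\mu_j}\,\cos\theta_j\,\phi_j,\qquad
 v=u_t=-\sum_{j\in J}\sqrt{2\mu_j\xi_j}\,\sin\theta_j\,\phi_j .
\end{equation}

\begin{theorem}[KAM tori near every equilibrium]\label{thm:main}
Fix $\rho\ne0$ and a real-analytic $f$ satisfying \eqref{eq:nonlinear}.
On an event of probability one, the following holds for every equilibrium
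$u_*$ of \eqref{eq:NLW}. The operator $A_W$ is invertible. For every set
$J\subset\{n:\lambda_n>0\}$ of finite cardinality $b\ge1$ and every
\[
 0<\beta<\frac d{2b+1},
\]
there is $\nu_0>0$ such that, for $0<\nu<\nu_0$, the box
$\Pi_\nu=[\nu,2\nu]^b$ contains a compact set $\Pi_\nu^*$ with
\begin{equation}\label{eq:measure}
 \frac{|\Pi_\nu\setminus\Pi_\nu^*|}{|\Pi_\nu|}\le\exp(-\nu^{-\beta}).
\end{equation}
To each $\xi\in\Pi_\nu^*$ corresponds a real-analytic invariant $b$-torus
of \eqref{eq:NLW} in $H^1_0\times L^2$ with these properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Its embedding differs from \eqref{eq:linear-torus} by $O(\nu)$ in
the energy norm. Its actions $\frac1{2\pi}\oint\langle v,\mathrm du\rangle$
along the basic cycles are exactly the numbers $\xi_j$.
\item The flow on it is linear, with rationally independent frequencies.
The trajectories are analytic in time with values in $H^1_0\times L^2$,
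and they satisfy \eqref{eq:NLW} in $H^{-1}$.
\item The normal linearized system reduces to a constant one, which
consists of $h$ hyperbolic pairs and otherwise of elliptic oscillators.
\end{enumerate}
Moreover, there is one event of probability one on which these assertions
hold at $u_*=0$ for all odd functions $f=f(u)\not\equiv0$ that are
analytic near zero and satisfy $f'(0)=0$.
\end{theorem}

The last sentence includes all the nonlinearities of
\cite[Theorem~1.1]{DJYwave}, with the same independence of $f$. The general statement applies, for instance, to
$u^2$, $u^4$, $\sin u$ and $e^u$. In the last example zero is not an
equilibrium.

\begin{corollary}\label{cor:main}
The following hold almost surely.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $u^{-2}\int_0^uf(x,s)\dd s\to+\infty$ as $|u|\to\infty$,
uniformly in $x$, then \eqref{eq:NLW} has normally elliptic invariant tori
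of every finite dimension.
\item If $f=-u^3$, then for every $b\ge1$ there are invariant $b$-tori on
which $\|u\|_\infty$ is arbitrarily large.
\end{enumerate}
\end{corollary}

For $f=u^3$, the tori of \cite{DJYwave} are normally elliptic only when
$A_V>0$. That event has probability less than one.

\begin{remark}[Scope of the result]\label{rem:scope}
In general the event has to depend on $f$: for a given $V$, the zero
equilibrium of $f=u^3-\lambda_1(V)u$ is degenerate. For $f=f(u)=O(u^2)$
and $u_*=0$ the dependence is slight; see Remark~\ref{rem:uniform}. The
threshold $\nu_0$ and the implied constants depend on $V$, $f$, $u_*$, $J$
and $\beta$. We prove no lower bound for the excluded measure, and we do
not claim that the exponent $d/(2b+1)$ is optimal.
\end{remark}

The proof has a probabilistic part and a deterministic part. The
difficulty in the first is that neither the equilibria nor their twist
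matrices are explicit. As in \cite{DJYnls,DJYwave}, we use the fact that a
nonzero analytic function of the noise vanishes with probability zero.
We organize the pairs $(V,u_*)$ into countably many connected analytic
families, and in each family we find one potential for which the twist can
be computed. It consists of narrow wells separated by strong point
barriers. In the limit the low modes become independent oscillators with
one degree of freedom, and the twist matrix becomes diagonal. We also
replace the qualitative nonresonance of \cite{DJYwave} by a Diophantine
estimate with any exponent $\tau>2b$.

The deterministic part starts from a partial Birkhoff normal form like
that of \cite{DJYwave}, followed by P\"oschel's KAM step \cite{Poschel}.
We carry out the iteration in full, because we need small-divisor
thresholds that are powers of the current error. By the Diophantine
estimate, no action is removed until that error is exponentially small.
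The corresponding phenomenon near a finite-dimensional elliptic
equilibrium is due to Delshams and Guti\'errez \cite{DG}. For $d>1$ the
measure estimates use higher derivatives, following R\"ussmann
\cite{Russmann}.

Section~2 collects spectral facts and two criteria for null sets.
Section~3 establishes nonresonance and twist at all equilibria. Section~4
constructs the normal form. Section~5 contains the KAM iteration and the
proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\section{Preliminaries}
All pairings $\langle\cdot,\cdot\rangle$ are bilinear. We abbreviate
$f(\cdot,u(\cdot))$ to $f(u)$, and likewise for other functions of $(x,u)$.

\subsection{The operator and its spectral data}
We regard $V$ as a random element of $X=H^{-1}(0,\pi;\R)$. For $W\in X$,
the operator $A_W:H^1_0\to H^{-1}$ is given by
$\langle A_Wu,v\rangle=\int u'v'+\langle W,uv\rangle$. Its realization in
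$L^2$ is self-adjoint, with simple eigenvalues $\lambda_n(W)\to+\infty$.
The normalized eigenfunction $\phi_n(W)$, chosen positive near $0$, has
exactly $n-1$ zeros in $(0,\pi)$. Moreover,
\begin{equation}\label{eq:norm}
 \Bigl\|\sum u_n\phi_n\Bigr\|_{H^1}^2\asymp\sum(1+|\lambda_n|)|u_n|^2 .
\end{equation}
For these facts see \cite{SS,ShBA} and \cite[Section~2]{DJYnls}.

Write $W=\sigma'$, where $\sigma\in L^2$ has mean zero. The eigenvalue
equation with spectral parameter $z$ is the system
\[
 y'=\sigma y+y^{[1]},\qquad (y^{[1]})'=-(z+\sigma^2)y-\sigma y^{[1]}.
\]
Its coefficients are integrable, so its Picard series is entire in
$(\sigma,z)$. Let $\Delta(W,z)=y(\pi)$ for the solution with
$(y,y^{[1]})(0)=(0,1)$. The zeros of $\Delta(W,\cdot)$ are the
eigenvalues, and they are simple. Hence $\lambda_n$ and
$\phi_n\in H^1_0$ are real analytic on $X$. This is proved in
\cite[Section~2.3]{DJYnls} for continuous $\sigma$, and the same proof
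applies to $\sigma\in L^2$. Up to sign, the Green function is a product of
two initial-value solutions divided by $\Delta$. Therefore
\begin{equation}\label{eq:entire}
 \Delta(W,z)(A_W-z)^{-1}\ \text{ extends to an entire function of $(W,z)$
 with values in }\mathcal L(L^2).
\end{equation}
For bounded real $\psi$, first-order perturbation theory and the min--max
principle give
\begin{equation}\label{eq:FH}
 \mathrm d\lambda_n[\psi]=\int\psi\phi_n^2,\qquad
 |\lambda_n(W+\psi)-\lambda_n(W)|\le\|\psi\|_\infty .
\end{equation}

By \cite[Corollary~1.2]{DJYspec}, almost surely
$\lambda_n(V)=n^2+O(n^\eps)$ for all $\eps>0$. At an equilibrium, $W-V$ is
bounded. On the same event, therefore, every equilibrium satisfies
\begin{equation}\label{eq:asymptotic}
 \mu_n=n+O(n^{-1+\eps})\qquad\text{for all }\eps>0.
\end{equation}

\subsection{Null sets}
Let $\cS$ be the countable set of step functions with rational values and
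jumps in $\pi\mathbb Q$. It is dense in $L^2$ and in $X$. Part (ii) below
is a local form of \cite[Theorem~3.1]{DJYnls}.

\begin{lemma}\label{lem:null}
\textup{(i)} Let $Y$ be spanned by finitely many elements of $\cS$. A
universally measurable subset of $X$ that meets every translate of $Y$ in
a Lebesgue-null set has probability zero.

\textup{(ii)} If $\Theta\not\equiv0$ is real analytic on a connected open
subset of $X$, its zero set has probability zero.
\end{lemma}
\begin{proof}
Take an $L^2$-orthonormal basis $(\psi_i)$ of $Y$. The vector
$V_Y=\rho\sum\psi_i\int\psi_i\dd B$ has a density on $Y$ and is
independent of $V-V_Y$. Fubini's theorem gives (i).

At each zero of $\Theta$ some differential is nonzero. By density,
$\partial_\psi^k\Theta\ne0$ there for some $k\ge1$ and $\psi\in\cS$. The
Borel set $\{\Theta=0,\ \partial_\psi^k\Theta\ne0\}$ meets each line
parallel to $\psi$ in a countable set. Now (ii) follows from (i).
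\end{proof}

\section{Almost-sure nonresonance and twist}\label{sec:probability}
\subsection{The nondegeneracy conditions}
Let $J\subset\N$ have $b$ elements, and put $\cN=\N\setminus J$ and
$\mu_J=(\mu_j)_{j\in J}$. We use $|\cdot|$ for the $\ell^1$ norm of an
integer vector, $e_n$ for the unit vectors, and write
$\langle k\rangle=1+|k|$. Set
\[
 \cI=\{(k,l)\in\Z^J\times\Z^{\cN}:(k,l)\ne0,\ |l|\le2\},\qquad
 [l]=\Bigl|\sum_nnl_n\Bigr|.
\]
The nonresonance condition is the following.
\begin{itemize}
\item[(D)] For every $\tau>2b$ there is $\gamma>0$ such that
$|k\cdot\mu_J+l\cdot\mu|\ge\gamma\langle k\rangle^{-\tau}$ for all
$(k,l)\in\cI$.
\end{itemize}
To state the twist condition, put, for $p\in[0,\infty)^J$,
\[
 w=\sum_{j\in J}\sqrt{p_j}\cos\theta_j\,\phi_j,\qquad
 G=g_{d+1}w^{d+1}=\sum_kG_ke^{ik\cdot\theta}.
\]
Let $\cK$ be the set of $k\in\Z^J$ for which $|k|$ is even and at most
$d+1$. With $\operatorname{av}$ denoting the mean over $\theta$, define
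\begin{equation}\label{eq:Z}
 \mathsf Z(p)=\frac1{2d+2}\operatorname{av}\int_0^\pi g_{2d+1}w^{2d+2}\dd x
 -\frac12\sum_{k\in\cK}\bigl\langle G_k,\bigl(A_W-(k\cdot\mu_J)^2\bigr)^{-1}G_k\bigr\rangle ,
\end{equation}
whenever the resolvents exist. The coefficient $G_k$ has the parity of
$k_j$ in $\sqrt{p_j}$. Thus $\mathsf Z$ is a homogeneous polynomial of
degree $d+1$ in $p$.
\begin{itemize}
\item[(T)] The constant matrix
$T_J=(\partial_{p_i}\partial_{p_j}^d\mathsf Z)_{i,j\in J}$ is invertible.
\end{itemize}

\begin{proposition}\label{prop:as}
Almost surely, at every equilibrium, $A_W$ is invertible and \textup{(D)}
and \textup{(T)} hold for every finite nonempty set $J$ of positive modes.
\end{proposition}

The proof occupies the rest of this section. We first encode the twist in
an analytic function. Fix $d$ and any finite nonempty $J\subset\N$. For an
arbitrary pair $(V,u)\in X\times H^1_0$, define $W$ and $g_j$ by
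\eqref{eq:W} with $u_*=u$, and set
\begin{gather}
 \Gamma_j=\phi_j^2-u\,A_W^{-1}\bigl(f_{uu}(u)\phi_j^2\bigr),\qquad
 \mathcal P=\prod_{k\in\cK}\Delta\bigl(W,(k\cdot\mu_J)^2\bigr),\label{eq:Gamma}\\
 \Theta_J(V,u)=\mathcal P^{3b+1}\,\det T_J\,
      \det\bigl(\langle\Gamma_i,\Gamma_j\rangle\bigr)_{i,j\in J}.\notag
\end{gather}
Regard $\mu_J$ for a moment as an independent variable. By
\eqref{eq:entire}, and since $0\in\cK$, the expression $\Theta_J$ is
entire in $\mu_J$ and analytic in $(V,u)$. It is even in each $\mu_j$,
because changing the sign of $k_j$ preserves $\cK$ and $G_k$. It is
therefore an entire function of the squares $\mu_j^2$. Substituting
$\mu_j^2=\lambda_j(W)$ shows that $\Theta_J$ is real analytic on all of
$X\times H^1_0$. Furthermore, $\Theta_J\ne0$ exactly when $\mathcal P\ne0$,
the matrix $T_J$ is invertible, and the $\Gamma_j$, $j\in J$, are linearly
independent.

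\subsection{Families of equilibria}
Put $f_0=f(\cdot,0)$ and $\hat f(x,u)=(f(x,u)-f_0(x))/u$. In terms of
$U=V+\hat f(u)$, the equilibrium equation is $A_Uu=-f_0$, which is linear
in $u$. Solving it gives the following \emph{families} of equilibrium
pairs $(V,u)$.
\begin{itemize}
\item[(a$_n$)] If $f_0\not\equiv0$ and $n\ge0$: take $U\in X$ with
$\lambda_n(U)<0<\lambda_{n+1}(U)$, where $\lambda_0=-\infty$, and put
$u=-A_U^{-1}f_0$, $V=U-\hat f(u)$.
\item[(b$_n$)] If $f_0\equiv0$ and $n\ge1$: take $(U,s)\in X\times\R$, and
put $u=s\phi_n(U)$, $V=U-\lambda_n(U)-\hat f(u)$.
\item[(c)] If $f_0\equiv0$: take $V\in X$ and $u=0$.
\end{itemize}
Each family is an analytic image of a connected open set. For (a$_n$),
adding constants to $U$ retracts the parameter domain onto
$\{\lambda_n+\lambda_{n+1}=0\}$, or onto $\{\lambda_1=1\}$ if $n=0$, and
these sets are continuous images of $X$. On (a$_n$) and (b$_n$) we define
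$\Theta_J$ with $d=1$. On (c) we use the twist order of the zero
equilibrium, which does not depend on $V$.

\begin{lemma}\label{lem:dense}
Every equilibrium pair with $u\ne0$ is a limit of pairs from the families
\textup{(a$_n$)} or \textup{(b$_n$)}.
\end{lemma}
\begin{proof}
If $f_0\equiv0$, then $u$ is an eigenfunction of $A_U$ with eigenvalue
zero, so the pair lies in some (b$_n$). If $f_0\not\equiv0$ and $A_U$ is
invertible, it lies in some (a$_n$).

Suppose that $f_0\not\equiv0$ and $A_U\phi=0$ with $\|\phi\|_2=1$. The
function $u$ is not a multiple of $\phi$, and $\phi$ has finitely many
zeros. Hence there is a bounded $\psi$ with $\int\psi u\phi=0$ and
$\int\psi\phi^2=1$. The continued eigenpair of $A_{U+t\psi}$ satisfies
$\lambda(t)=t+O(t^2)$ and $\phi(t)\to\phi$. For small $t\ne0$, the function
$u_t=-A_{U+t\psi}^{-1}f_0$ satisfies
\[
 u_t-u=-tA_{U+t\psi}^{-1}(\psi u)
   =-\frac t{\lambda(t)}\langle\psi u,\phi(t)\rangle\phi(t)+O(t)\longrightarrow0
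   \quad\text{in }H^1_0 .\qedhere
\]
\end{proof}

The next lemma is a Gaussian version of the usual transversality argument
for stationary solutions; compare \cite{BrunovskyChow}.

\begin{lemma}\label{lem:Sard}
Almost surely, $A_W$ is invertible at every nonzero equilibrium.
\end{lemma}
\begin{proof}
Let $u\ne0$ be an equilibrium with $\ker A_W=\R\phi\ne0$. Then
$u\phi\not\equiv0$, so $\int\psi u\phi\ne0$ for some $\psi\in\cS$. For
fixed $\psi$, let $\mathcal D_\psi$ be the set of potentials that have such
an equilibrium. It is a projection of a Borel set, hence universally
measurable.

Fix $V$ and consider $(t,u)\mapsto A_{V+t\psi}u+f(u)$, a Fredholm map of
index one from $\R\times H^1_0$ to $H^{-1}$. Its zeros with surjective
differential form a second countable smooth curve. If
$V+t\psi\in\mathcal D_\psi$, the corresponding point $(t,u)$ lies on this
curve, and the tangent there is $(0,\phi)$. Thus $t$ is a critical value
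of the projection to $\R$. By Sard's theorem and Lemma~\ref{lem:null},
$\mathcal D_\psi$ has probability zero.
\end{proof}

\subsection{Twist for decoupled potentials}
Choose $x_0\in(0,\pi)$ as follows. For the families (a$_n$) and (b$_n$),
the function $f(x_0,\cdot)$ is not affine, and for (a$_n$) also
$f_0(x_0)\ne0$. For (c), at least one of $g_{d+1}(x_0)$ and
$g_{2d+1}(x_0)$ is nonzero. Such a point exists by analyticity.

A \emph{profile} is a smooth function $\varphi$ on $[0,1]$ that is
positive inside, vanishes at the endpoints, is linear near them, and has
$\int\varphi^2=1$. It is the Dirichlet ground state, with eigenvalue zero,
for the smooth potential $\mathsf q=\varphi''/\varphi$. Put
$m_j=\int\varphi^j$ and
\[
 F(s)=\int_0^1f(x_0,s\varphi)\varphi,\qquad
 \Lambda(s)=F'(s)-\frac{F(s)}s,\qquad
 \Upsilon=\Lambda F'''-\frac53(F'')^2 .
\]

\begin{lemma}\label{lem:profile}
If $f(x_0,\cdot)$ is not affine, there is a profile for which $\Lambda$ is
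nonconstant and $\Upsilon\not\equiv0$.
\end{lemma}
\begin{proof}
The Taylor coefficients of $F$ are $F_j=m_{j+1}\partial_u^jf(x_0,0)/j!$.
Let $r\ge2$ be the least index with $F_r\ne0$. Then
$\Lambda=-F_0/s+\sum_{j\ge r}(j-1)F_js^{j-1}$ is nonconstant.

If $F_0=0$, the coefficient of $s^{2r-4}$ in $\Upsilon$ is
$r(r-1)^2\bigl(r-2-\frac53r\bigr)F_r^2\ne0$. If $F_0\ne0$ and $r\ge3$, the
coefficient of $s^{r-4}$ is $-r(r-1)(r-2)F_0F_r\ne0$.

If $F_0\ne0$ and $r=2$, the coefficient of $s^0$ is
$-24F_0F_4-\frac{20}3F_2^2$. It vanishes for at most one value of
$m_1m_5/m_3^2$. This ratio exceeds $1$ by the Cauchy--Schwarz inequality,
and tends to $1$ when $\varphi\to1$ boundedly. So it takes more than one
value.
\end{proof}

The functions $\Lambda$ and $\Upsilon$ are analytic on $\R\setminus\{0\}$
and meromorphic at zero. For this profile, then, $\Lambda\Lambda'\Upsilon$
has only isolated zeros on both half-lines.

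\begin{proposition}\label{prop:example}
For every finite nonempty $J\subset\N$, every family contains a pair at
which $\Theta_J\ne0$.
\end{proposition}
\begin{proof}
Let $N\ge\max J$, and also $N\ge n$ for the families (a$_n$) and (b$_n$).

\step{Step 1: choice of the oscillators.}
For (a$_n$) and (b$_n$), use the profile of Lemma~\ref{lem:profile}.
Choose nonzero $s_1,\dots,s_N$ at which $\Lambda\Lambda'\Upsilon\ne0$, and
put
\[
 \Lambda_i=\Lambda(s_i),\qquad E_i=-m_1f_0(x_0)/s_i .
\]
For (a$_n$), choose the signs so that exactly $n$ of the $E_i$ are
negative. For (b$_n$), choose them so that $s_1,\dots,s_N$ has exactly
$n-1$ sign changes. For (c), take any profile and treat the $\Lambda_i$ as
free real numbers.

In every case $(\Lambda_1,\dots,\Lambda_N)$ can be moved in an open set.
We may therefore assume that the $\Lambda_i$ are distinct and that
\begin{equation}\label{eq:generic}
 \Bigl(\sum_ik_i\sqrt{\Lambda_i}\Bigr)^2\ne\Lambda_j
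 \qquad(1\le j\le N,\ |k|\le d+1,\ |k|\text{ even}).
\end{equation}
Each of the excluded relations is nontrivial, because $k\pm e_j\ne0$ when
$|k|$ is even.

\step{Step 2: an equilibrium of a decoupled problem.}
Put $x_i=x_0+i\ell$ with $\ell>0$ small. We call $I_i=(x_{i-1},x_i)$,
$1\le i\le N$, the wells, and $(0,x_0)$, $(x_N,\pi)$ the outer intervals.
A superscript $\Dir$ indicates additional Dirichlet conditions at
$x_0,\dots,x_N$. Let $\varphi_i$ and $\mathsf q_i$ be $\varphi$ and
$\mathsf q$ transported to $I_i$ by the affine change of variable.

For (a$_n$) and (b$_n$), let $U=\ell^{-2}\mathsf q_i+E_i$ on $I_i$, and let
$U$ be a constant $E>\|f_0\|_\infty$ on the outer intervals. For (a$_n$),
put $u=-(A_U^\Dir)^{-1}f_0$. Expansion in the eigenfunctions of
$-\partial^2+\mathsf q$ shows that $u-s_i\varphi_i\to0$ uniformly on $I_i$
as $\ell\to0$. For (b$_n$), put $u=s_i\varphi_i$ on $I_i$ and $u=0$
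elsewhere. In both cases $|u|\le1$ on the outer intervals. Put
$V=U-\hat f(u)$ and $W=V+f_u(u)$.

For (c), put $u=0$. Let $W=\ell^{-2}\mathsf q_i+\Lambda_i$ on $I_i$ and
$W=E$ elsewhere, and put $V=W-f_u(0)$.

In all cases $V$ is bounded and $A_V^\Dir u+f(u)=0$. Fix $E$, independently
of $\ell$, so large that $W\ge1+(d+1)^2\max|\Lambda_i|$ on the outer
intervals.

\step{Step 3: narrow wells.}
Rescale $I_i$ to $(0,1)$. There $A_W^\Dir$ becomes
$\ell^{-2}(-\partial^2+\mathsf q)$ plus a function that converges
uniformly as $\ell\to0$. The integral of the limit against $\varphi^2$ is
$\Lambda_i$. Indeed, for (a$_n$) and (b$_n$) it equals
\[
 E_i-\frac{F(s_i)-m_1f_0(x_0)}{s_i}+F'(s_i)=\Lambda(s_i).
\]
Hence the lowest eigenvalue in $I_i$ tends to $\Lambda_i$, the rescaled
ground state tends to $\varphi$ in $H^1$, and all the other eigenvalues
tend to $+\infty$. The resolvent at $z\ne\Lambda_i$ converges in norm,
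locally uniformly in $z$, to $(\Lambda_i-z)^{-1}\varphi\otimes\varphi$.

For small $\ell$, the $N$ lowest eigenvalues of $A_W^\Dir$ are thus simple,
and their eigenfunctions are the ground states of the $N$ wells. By
\eqref{eq:generic} and the choice of $E$, the resolvents in \eqref{eq:Z}
and \eqref{eq:Gamma} exist for the decoupled problem. They preserve each
well. Consequently
\[
 \mathsf Z=\sum_{j\in J}c_jp_j^{d+1},
\]
and the functions $\Gamma_j$ are supported in different wells. It remains
to see that $c_j\ne0$ and $\Gamma_j\ne0$.

Let $I_i$ be the well that carries $\phi_j$. For odd $d$, write
$\cos^{d+1}\theta=\sum a_ke^{ik\theta}$ and
$S_d=\sum_{k\text{ even}}a_k^2/(1-k^2)$. We have $S_d>0$, because
$|a_k|\le a_0$, only finitely many $a_k$ are nonzero, and
$\sum_{k\ne0\text{ even}}(k^2-1)^{-1}=1$. For even $d$ we have
$g_{d+1}\equiv0$ by the minimality of $d$, and we set $S_d=1$. Since the
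normalized eigenfunction is asymptotic to $\ell^{-1/2}\varphi_i$,
\begin{equation}\label{eq:cj}
 \ell^dc_j\longrightarrow
 \frac{\operatorname{av}\cos^{2d+2}}{2d+2}\int_0^1\bar g_{2d+1}\varphi^{2d+2}
 -\frac{S_d}{2\Lambda_i}\Bigl(\int_0^1\bar g_{d+1}\varphi^{d+2}\Bigr)^2 .
\end{equation}
Here $\bar g_r=\partial_u^rf(x_0,s_i\varphi)/r!$, with $s_i=0$ for (c).

For (a$_n$) and (b$_n$) we have $d=1$ and $S_1=5/24$. The limit in
\eqref{eq:cj} is then
\[
 \frac{F'''(s_i)}{64}-\frac{5F''(s_i)^2}{192\Lambda_i}
 =\frac{\Upsilon(s_i)}{64\Lambda_i}\ne0 .
\]
Similarly, using $s\Lambda'=sF''-\Lambda$,
\[
 \int\Gamma_j\longrightarrow1-\frac{s_iF''(s_i)}{\Lambda_i}
 =-\frac{s_i\Lambda'(s_i)}{\Lambda_i}\ne0 .
\]
For (c), the limit in \eqref{eq:cj} is
$C_1g_{2d+1}(x_0)-C_2g_{d+1}(x_0)^2/\Lambda_i$ with $C_1,C_2>0$. It
vanishes for at most one value of $\Lambda_i$, which we avoid in Step~1.
In this case $\Gamma_j=\phi_j^2$.

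We now fix $\ell$ so small that, for the decoupled problem, $T_J$ is
invertible and the $\Gamma_j$ are independent. For (a$_n$) we also require
that $A_U^\Dir$ be invertible with exactly $n$ negative eigenvalues.

\step{Step 4: point barriers.}
Let $V_t=V+t\sum_{i=0}^N\delta_{x_i}\in X$ and
$R_t=(-\partial^2+t\sum\delta_{x_i})^{-1}$. If $\mathsf e$ denotes
evaluation at $(x_0,\dots,x_N)$, then
\[
 R_t=R_0-R_0\mathsf e^*\bigl(t^{-1}+\mathsf eR_0\mathsf e^*\bigr)^{-1}\mathsf eR_0 ,
\]
and $\mathsf eR_0\mathsf e^*$ is positive definite. Hence
$R_t\to R_\infty=(A_0^\Dir)^{-1}$ in $\mathcal L(L^2,H^1_0)$ as
$t\to\infty$.

The equilibrium equation for $V_t$ is $u+R_t(Vu+f(u))=0$. At $t=\infty$ its
linearization $I+R_\infty W$ is invertible, since $A_W^\Dir$ is. The
implicit function theorem gives equilibria $u_t\to u$ in $H^1_0$, with
$u_t=0$ for (c). The resolvents of the linearized operators at $u_t$ are
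\[
 \bigl(I+R_t(V+f_u(u_t)-z)\bigr)^{-1}R_t .
\]
They converge in $\mathcal L(L^2,H^1_0)$ to those of $A_W^\Dir$, and the
operators are uniformly bounded below. Thus the $N$ lowest eigenvalues
converge, and so do their eigenfunctions up to sign. It follows that $T_J$
and $\Gamma_j$ converge, and that $\Theta_J(V_t,u_t)\ne0$ for large $t$.

\step{Step 5: the pair lies in the prescribed family.}
This is clear for (c). Put $U_t=V_t+\hat f(u_t)$. For (a$_n$), the same
resolvent convergence shows that $A_{U_t}$ is invertible with $n$ negative
eigenvalues.

For (b$_n$) we have $A_{U_t}u_t=0$, so it suffices to show that $u_t$ has
$n-1$ interior zeros. By the differential equation, $u_t\to s_i\varphi_i$
in $C^1(\overline{I_i})$. Zeros in $[x_0,x_N]$ can therefore occur only
near the points $x_i$, where
\[
 u_t'(x_i+)-u_t'(x_i-)=t\,u_t(x_i).
\]
Let $1\le i<N$. The derivatives $u_t'(x_i-)$ and $u_t'(x_i+)$ have the
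signs of $-s_i$ and $s_{i+1}$. If $s_is_{i+1}<0$, then $u_t$ is strictly
monotone near $x_i$ and has exactly one zero there. If $s_is_{i+1}>0$, the
jump relation gives $s_iu_t(x_i)>0$. This value is the local minimum of
$s_iu_t$, so there is no zero.

On $(0,x_0)$ we have $u_t''=U_tu_t$ with $U_t>0$, and $u_t(0)=0$. Since
$u_t\not\equiv0$, the functions $u_t$ and $u_t'$ have one strict common
sign on $(0,x_0]$. By the jump relation it is the sign of $s_1$. So there
is no zero in $(0,x_0]$ or near $x_0$. The right outer interval is treated
in the same way. The number of zeros is therefore $n-1$.
\end{proof}

Near a nonzero equilibrium pair with invertible $A_W$, the equilibrium
pairs form the graph of an analytic map $V\mapsto u(V)\ne0$ on a ball of
$X$. We call such a graph a \emph{branch}, and we also count (c) as a
branch. By separability and Lemma~\ref{lem:Sard}, there is a countable set
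of branches that, for almost every $V$, contains all its equilibria.

\begin{corollary}\label{cor:Theta}
Almost surely, $\Theta_J(V,u_*)\ne0$ for every equilibrium $u_*$ and every
finite nonempty $J\subset\N$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:dense}, each branch contains the image of a nonempty open
subset of the parameter domain of some family. If $\Theta_J$ vanished on
the branch, it would vanish on that entire family, by analyticity and
connectedness. This contradicts Proposition~\ref{prop:example}. Apply
Lemma~\ref{lem:null}(ii) to each branch and each $J$.
\end{proof}

\subsection{Diophantine estimates}
\begin{proof}[Proof of Proposition~\ref{prop:as}]
Corollary~\ref{cor:Theta} gives the invertibility of $A_W$ and (T). To
prove (D), it is enough to work on one branch.

\step{Step 1: the eigenvalues as coordinates.}
A bounded variation $\psi$ of $V$ produces the variations
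$\dot u=-A_W^{-1}(\psi u)$ and $\dot W=\psi+f_{uu}(u)\dot u$. By
\eqref{eq:FH}, $\dot\lambda_j=\int\psi\Gamma_j$. Hence each point with
$\Theta_J\ne0$ is the center of a ball $\mathcal B\subset X$ with the
following property. For a $b$-dimensional space $Y$ spanned by elements of
$\cS$, the map $(\lambda_j)_{j\in J}$ is uniformly bi-Lipschitz on all the
slices $\mathcal B\cap(V+Y)$. After shrinking $\mathcal B$, we also have
$|\lambda_n|\ge c>0$ on $\mathcal B$, and $W$ is Lipschitz into $L^\infty$
along the slices. Then all the $\mu_n$ are Lipschitz along the slices, with
one constant. Countably many such balls cover $\{\Theta_J\ne0\}$.

By Lemma~\ref{lem:null}(i), the vector $(\lambda_j)_{j\in J}$ almost surely
avoids any given Lebesgue-null set. This holds for every finite $J$.
Therefore, almost surely,
\begin{equation}\label{eq:qualitative}
 \sum_nc_n\mu_n\notin\Z\quad\text{for every nonzero finitely supported integer vector }c .
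\end{equation}

\step{Step 2: large $k$.}
Let the modes of $J$ be positive on $\mathcal B$, and use $\mu_J$ as the
coordinate on a slice. The function
$k\cdot\mu_J+\operatorname{Re}(l\cdot\mu)+j$ is linear with gradient $k$,
up to a term with bounded Lipschitz constant. For large $|k|$, the set
where its modulus is less than $\alpha$ thus has measure at most
$C\alpha/|k|$.

Fix $\eps>0$. By the Borel--Cantelli lemma, at almost every point of the
slice and for all large $|k|$,
\begin{align}
 |k\cdot\mu_J+j|&\ge|k|^{-b-\eps}&&\text{for all }j\in\Z,\label{eq:BC1}\\
 |k\cdot\mu_J+l\cdot\mu|&\ge|k|^{-2b-5\eps}&&\text{if }[l]\le|k|^{1+\eps}
 \text{ and }\operatorname{supp}l\subset[1,|k|^{b+3\eps}].\label{eq:BC2}
\end{align}
Indeed, for each $k$ there are $O(|k|)$ relevant integers $j$ and
$O(|k|^{b+1+4\eps})$ vectors $l$. Each of the two conditions therefore
removes a set of measure $O(|k|^{-b-\eps})$, and this is summable over
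$\Z^b$.

Consider the remaining $l$, using \eqref{eq:asymptotic}. If
$[l]>|k|^{1+\eps}$, the divisor exceeds $1$ for large $|k|$. Otherwise
$l=e_n-e_{n'}$ with $n,n'\ge\frac12|k|^{b+3\eps}$. Then
$l\cdot\mu=n-n'+o(|k|^{-b-\eps})$, and \eqref{eq:BC1} applies.

\step{Step 3: the remaining $k$.}
For each of the finitely many other $k$, the divisors are nonzero by
\eqref{eq:qualitative}. As $l$ varies, they can accumulate only at points
of $k\cdot\mu_J+\Z$, and only at nonzero integers if $k=0$. These points
are nonzero as well. Hence (D) holds with $\tau=2b+5\eps$. We conclude by
Lemma~\ref{lem:null}(i), letting $\eps\to0$ along a sequence.
\end{proof}

\section{Partial Birkhoff normal form}\label{sec:BNF}
From now on the argument is deterministic. We fix $V$, an equilibrium
$u_*$ with invertible $A_W$, and a set $J$ of positive modes, such that
\eqref{eq:asymptotic}, (D) and (T) hold. Constants may depend on these
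data. We use $f$ only near the graph of $u_*$. By the definition of $d$,
\begin{equation}\label{eq:vanishing}
 g_j\equiv0\quad\text{if $2\le j\le d$, or if $j$ is odd and $3\le j\le2d-1$.}
\end{equation}

\subsection{Hamiltonian formulation}
Write $u=u_*+w$, and introduce complex coordinates for all modes by
\[
 w=\sum_n\frac{q_n+\tilde q_n}{\sqrt{2\mu_n}}\,\phi_n,\qquad
 v=-i\sum_n\sqrt{\mu_n/2}\,(q_n-\tilde q_n)\,\phi_n ,
\]
with principal square roots. Let $\cE^a$ be the space of sequences of pairs
with $\|\cdot\|_a^2=\sum n^{2a}(|q_n|^2+|\tilde q_n|^2)<\infty$. We use the
same symbol for sequences indexed by $\cN$. By \eqref{eq:norm},
$\cE^{1/2}$ is the complexified energy space. The symplectic form is
$i\sum\mathrm dq_n\wedge\mathrm d\tilde q_n$, and we set
$\{P,F\}=\mathrm dP[X_F]$. Up to a constant, the Hamiltonian is
\[
 H=H_2+\sum_{e\ge d+2}P_e,\qquad H_2=\sum_n\mu_nq_n\tilde q_n,\qquad
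 P_e=\frac1e\int_0^\pi g_{e-1}w^e\dd x .
\]

We call a Hamiltonian \emph{smoothing} if its gradient is holomorphic from
$\cE^{1/2}$ to $\cE^{3/2}$. The sum $\sum P_e$ is smoothing near zero, as
in \cite[Lemma~4.1]{DJYwave}. Indeed, $\|g_j\|_{H^1}\le C^j$, so
$w\mapsto\sum g_jw^j$ is holomorphic from a ball of $H^1_0$ into $H^1_0$.
The gradient consists of the spectral coefficients of this function
divided by $\sqrt{2\mu_n}$, and \eqref{eq:norm} applies.

A Hamiltonian is \emph{real} if it is real at real $(w,v)$. Complex
conjugation of $(w,v)$ sends $(q_n,\tilde q_n)$ to
$(\overline{\tilde q_n},\overline{q_n})$ if $\lambda_n>0$, and to
$(i\overline{q_n},i\overline{\tilde q_n})$ if $\lambda_n<0$. It commutes
with the Poisson bracket and with all the projections used below. The
solutions of our homological equations are unique, so they are real when
the data are real. A term $\Omega_nq_n\tilde q_n$ is real exactly when
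$\Omega_n/\mu_n\in\R$.

\subsection{Lie transforms and divided matrices}
For $(\theta,y,z)\in(\C/2\pi\Z)^b\times\C^b\times\cE^{1/2}$, with the
maximum norm on $\C^b$ and the form
$\mathrm d\theta\wedge\mathrm dy+i\,\mathrm dz\wedge\mathrm d\tilde z$, let
\begin{gather*}
 D(s,r)=\{|\operatorname{Im}\theta|<s,\ |y|<r^2,\ \|z\|_{1/2}<r\},\\
 \|P\|_{s,r}=\sup_{D(s,r)}\bigl(r^{-2}|P|+r^{-1}\|\nabla_zP\|_{3/2}\bigr).
\end{gather*}
Here $z$ stands for the sequence of pairs $(z_n,\tilde z_n)$. Tangent
vectors are measured in the norm $|\theta|+r^{-2}|y|+r^{-1}\|z\|_{1/2}$,
and $X_F^t$ denotes the flow of $F$. The next lemma also holds when the
variables $(\theta,y)$ are absent.

\begin{lemma}\label{lem:Lie}
Let $0<\sigma\le\min(s/4,1/8)$, $s'=s-2\sigma$ and $r'=(1-2\sigma)r$. Then
\[
 \|\{P,F\}\|_{s',r'}\le C\sigma^{-2}\|P\|_{s,r}\|F\|_{s,r}.
\]
If $\|F\|_{s,r}\le c\sigma^2$ with $c$ small, then for $|t|\le1$ the flow
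$X_F^t:D(s',r')\to D(s,r)$ is holomorphic and symplectic, and
$\|P\circ X_F^t\|_{s',r'}\le C\|P\|_{s,r}$. Both $X_F^t-\mathrm{id}$ and
its differential are bounded by $C\sigma^{-2}\|F\|_{s,r}$.
\end{lemma}
\begin{proof}
Let $\|\cdot\|_{(a)}$ be the norm over $D(s-a,(1-a)r)$, with the weights
$r^{-2}$ and $r^{-1}$ kept fixed. Cauchy's estimate bounds $X_P$ by
$C\delta^{-1}\|P\|_{(a)}$ on the domain with index $a+\delta$. This gives
the assertions about the flow itself, also for complex $|t|\le2$.

We have
$\nabla_z\{P,F\}=\mathrm d(\nabla_zP)[X_F]-\mathrm d(\nabla_zF)[X_P]$.
Hence, for $\sigma\le a<a+\delta\le2\sigma$,
\[
 \|\{P,F\}\|_{(a+\delta)}\le C\delta^{-1}\sigma^{-1}\|P\|_{(a)}\|F\|_{(0)} .
\]
The choice $\delta=\sigma$ gives the bracket estimate. Applying the
inequality $n$ times with $\delta=\sigma/n$ bounds the $n$-fold bracket by
$(Cn\sigma^{-2}\|F\|_{(0)})^n\|P\|_{(0)}$. Since $n^n\le e^nn!$, the Lie
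series of $P\circ X_F^t$ converges with the stated bound.
\end{proof}

The following estimate is taken from the appendix of \cite{Poschel}.

\begin{lemma}\label{lem:division}
Let $M:\cE^{1/2}\to\cE^{3/2}$ be bounded, with $2\times2$ blocks $M_{nm}$.
Then $|M_{nn}|\le C\|M\|/n$. If $|M'_{nm}|\le|M_{nm}|/(1+|n-m|)$, then
$\|M'\|\le C\|M\|$.
\end{lemma}
\begin{proof}
The first bound follows by applying $M$ to a unit vector. For the second,
conjugate by the weights, so that both matrices act on $\ell^2$. Each row
of $M$ then has norm at most $C\|M\|$. The Cauchy--Schwarz inequality gives
\[
 \sum_n|(M'z)_n|^2\le C\|M\|^2\sum_{n,m}\frac{|z_m|^2}{(1+|n-m|)^2}
 \le C\|M\|^2\|z\|^2 .\qedhere
\]
\end{proof}

We apply this as follows. Suppose that $|\omega|\le C$ and
$|\Omega_n-n|\le C$. Then $|k\cdot\omega+l\cdot\Omega|\ge[l]-C\langle k\rangle$.
Hence, for $0<\alpha\le1$,
\begin{equation}\label{eq:upgrade}
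 |k\cdot\omega+l\cdot\Omega|\ge\alpha\quad\Longrightarrow\quad
 |k\cdot\omega+l\cdot\Omega|\ge c\,\alpha\,(1+[l])/\langle k\rangle .
\end{equation}
A quadratic monomial in the modes $n,m$ has $[l]\ge|n-m|$. For fixed $k$,
division by such divisors thus increases the norm of a smoothing linear or
quadratic form by at most the factor $C\langle k\rangle/\alpha$.

\subsection{Construction of the normal form}
Put $I_j=q_j\tilde q_j$ for $j\in J$. The \emph{normal degree} of a
monomial is its degree in the variables with indices in $\cN$. Let
$Z(I)=\mathsf Z\bigl((2I_j/\mu_j)_{j\in J}\bigr)$, with $\mathsf Z$ as in
\eqref{eq:Z}.

\begin{proposition}\label{prop:NF}
For every integer $M>2d+2$ there is a finite composition $\Phi$ of real
analytic Hamiltonian flows near $0\in\cE^{1/2}$, with
$\Phi=\mathrm{id}+O(\|\cdot\|_{1/2}^2)$, such that
\[
 H\circ\Phi=H_2+Z_T(I)+\sum_{n\in\cN}Z_n(I)q_n\tilde q_n+P_{\ge3}+R_M .
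\]
All terms except $H_2$ are smoothing. The term $P_{\ge3}$ is a polynomial
of normal degree at least three, and $R_M$ vanishes to order $M$. The
functions $Z_T$ and $Z_n$ are polynomials, and for small complex $I$,
\begin{equation}\label{eq:leading}
 Z_T(I)=Z(I)+O(|I|^{d+2}),\qquad |Z_n(I)|\le C|I|^d/n .
\end{equation}
\end{proposition}
\begin{proof}
\step{Step 1: normalization.}
We treat the degrees $e=d+2,\dots,M-1$ in turn. Let $Q_e$ be the part of
total degree $e$ and normal degree at most two in the current Hamiltonian.
It is smoothing, by Cauchy's formula in a scalar that multiplies the normal
variables. It is therefore a finite sum of tangential monomials multiplied
by constants, by linear forms with coefficients in $\cE^{3/2}$, and by
quadratic forms with bounded matrices $\cE^{1/2}\to\cE^{3/2}$.

The bracket with $H_2$ multiplies each monomial by a divisor
$i(k\cdot\mu_J+l\cdot\mu)$ with $|k|\le e$ and $|l|\le2$. By (D), this
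vanishes only for the monomials $I^a$ and $I^aq_n\tilde q_n$, which form
the resonant part $Z_e$ of $Q_e$. By (D), \eqref{eq:upgrade} and
Lemma~\ref{lem:division}, the Hamiltonian $Z_e$ is smoothing, its diagonal
coefficients are $O(1/n)$, and there is a smoothing homogeneous $F_e$ with
\[
 \{H_2,F_e\}+Q_e=Z_e .
\]
This identity holds first on finite sequences, and then on $\cE^{1/2}$ by
continuity. Since $H_2$ is a continuous quadratic form,
\[
 H_2\circ X_{F_e}^1=H_2+\int_0^1(Z_e-Q_e)\circ X_{F_e}^t\dd t .
\]
By Lemma~\ref{lem:Lie} on a small ball, the transformed Hamiltonian is
again $H_2$ plus a smoothing function. The transformation replaces $Q_e$
by $Z_e$ and otherwise changes only degrees at least $e+d$. After the last
step we obtain the stated form.

\step{Step 2: the leading resonant terms.}
Brackets of nonlinear terms have degree at least $2d+2$. Below this degree,
the even terms vanish by \eqref{eq:vanishing}, and the odd terms have no
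resonant part. So $Z_e=0$ for $e<2d+2$, which gives the bound for $Z_n$.

Put $F=F_{d+2}$. When degree $2d+2$ is reached, the term of that degree is
\[
 P_{2d+2}+\{P_{d+2},F\}-\tfrac12\{Q_{d+2},F\}.
\]
On the tangential subspace, $P_{d+2}$ and $Q_{d+2}$ have the same
differential. The leading part of $Z_T$ is therefore the mean of
$P_{2d+2}+\frac12\{P_{d+2},F\}$ over the torus \eqref{eq:linear-torus} with
$\xi=I$. If $d$ is even, then $P_{d+2}=0$ and this mean is $Z(I)$.

Let $d$ be odd, and let $w_1(\theta)$ be the displacement component of
$X_F$ on the torus. Since $X_F$ is homogeneous of the even degree $d+1$,
the harmonics of $w_1$ lie in $\cK$. Taking vector fields in
$\{H_2,F\}=-Q_{d+2}$ gives, on the tangential subspace,
\[
 \mathrm dX_F[X_{H_2}]=\mathrm dX_{H_2}[X_F]+X_{P_{d+2}} .
\]
In the variables $(w,v)$ this says that
$(\mu_J\cdot\partial_\theta)^2w_1+A_Ww_1=-G$, where $G=g_{d+1}w^{d+1}$.
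Hence
\[
 w_1=-\sum_{k\in\cK}\bigl(A_W-(k\cdot\mu_J)^2\bigr)^{-1}G_k\,e^{ik\cdot\theta}.
\]
Finally, $\{P_{d+2},F\}=\int Gw_1\dd x$ and $G_{-k}=G_k$. The mean is thus
given by \eqref{eq:Z} with $p_j=2I_j/\mu_j$.
\end{proof}

\section{KAM construction}\label{sec:KAM}
Throughout this section $\nu$ is sufficiently small, and constants do not
depend on $\nu$ or on the iteration index $m$.

\subsection{The initial Hamiltonian}
The \emph{low part} of a Hamiltonian on $D(s,r)$ is its Taylor polynomial
\[
 P^\low=a(\theta)+c(\theta)\cdot y+\langle\mathsf l(\theta),z\rangle
        +\tfrac12\langle\mathsf M(\theta)z,z\rangle .
\]
Cauchy estimates give
\begin{equation}\label{eq:coefficients}
 \|P^\low\|_{s,r}\asymp\sup_{|\operatorname{Im}\theta|<s}
 \bigl(r^{-2}|a|+|c|+r^{-1}\|\mathsf l\|_{3/2}+\|\mathsf M\|\bigr)\le C\|P\|_{s,r},
\end{equation}
where $\mathsf M$ is measured as an operator $\cE^{1/2}\to\cE^{3/2}$.
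Taylor's formula for $t\mapsto P(\theta,t^2y,tz)$, and for the gradient,
gives
\begin{equation}\label{eq:high}
 \|P-P^\low\|_{s,\eta r}\le C\eta\|P\|_{s,r}\qquad(0<\eta\le\tfrac12).
\end{equation}

Apply Proposition~\ref{prop:NF} with $M=24d+8$. Let $\mathcal Q$ be the
complex $\frac14$-neighborhood of $[1,2]^b$. For $\zeta\in\mathcal Q$,
substitute
\begin{equation}\label{eq:AA}
 (q_j,\tilde q_j)=\sqrt{\nu(\zeta_j+y_j)}\,(e^{-i\theta_j},e^{i\theta_j})\quad(j\in J),\qquad
 (q_n,\tilde q_n)=\sqrt\nu\,(z_n,\tilde z_n)\quad(n\in\cN),
\end{equation}
and divide $H\circ\Phi$ and the symplectic form by $\nu$. We obtain a
Hamiltonian $H^{(0)}=N_0+P^{(0)}$ on $D(1,\frac12)$. Here and below,
\[
 N_m=\text{const}+\omega_m\cdot y+\sum_{n\in\cN}\Omega_{m,n}z_n\tilde z_n .
\]
By \eqref{eq:leading}, uniformly on $\mathcal Q$,
\begin{equation}\label{eq:initial-frequencies}
 \begin{split}
 \omega_0&=\mu_J+(\nabla Z_T)(\nu\zeta)=\mu_J+\nu^d\nabla Z(\zeta)+O(\nu^{d+1}),\\
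 \Omega_{0,n}&=\mu_n+Z_n(\nu\zeta)=\mu_n+O(\nu^d/n).
 \end{split}
\end{equation}
The contribution of $R_M$ to $P^{(0)}$ has norm $O(\nu^{M/2-1})$ on
$D(1,\frac12)$. The rest of $P^{(0)}$ has bounded norm there, and its low
part is zero. With $r_0=\nu^{4d+1}$, \eqref{eq:high} yields
\[
 \|P^{(0)}\|_{1,r_0}\le C\bigl(r_0+r_0^{-2}\nu^{M/2-1}\bigr)\le Cr_0\le\eps_0:=\nu^{4d}.
\]

\subsection{The iteration}
Put $s_0=1$ and
\begin{gather*}
 \eps_m=\eps_0^{(9/8)^m},\qquad \sigma_m=\frac1{20(m+1)^2},\qquad
 s_{m+1}=s_m-5\sigma_m,\qquad r_{m+1}=\eps_m^{1/6}r_m,\\
 K_m=\sigma_m^{-1}\log(1/\eps_m),\qquad \alpha_m=\eps_m^{1/(24d)} .
\end{gather*}
Then $\inf s_m>\frac12$. Since $m\le C\log\log(1/\eps_m)$,
\begin{equation}\label{eq:K}
 \sigma_m^{-1}\le K_m\le C\log(1/\eps_m)\bigl(\log\log(1/\eps_m)\bigr)^2 .
\end{equation}
In particular, fixed powers of $K_m$ and $\sigma_m^{-1}$ are absorbed by
any fixed positive power of $\eps_m$, uniformly in $m$. Write
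$\delta^m_{k,l}=k\cdot\omega_m+l\cdot\Omega_m$.

\begin{lemma}[KAM step]\label{lem:step}
Let $H^{(m)}=N_m+P^{(m)}$ with $\|P^{(m)}\|_{s_m,r_m}\le\eps_m$. Assume
that $|\omega_m-\mu_J|\le1$ and $|\Omega_{m,n}-\mu_n|\le1$, and that
\begin{equation}\label{eq:divisors}
 |\delta^m_{k,l}|\ge\alpha_m\qquad\text{for }(k,l)\in\cI,\ |k|\le K_m .
\end{equation}
Then there is $F^{(m)}$, equal to its low part, with
$\|F^{(m)}\|_{s_m,r_m}\le\eps_m^{11/12}$, such that
\[
 H^{(m+1)}:=H^{(m)}\circ X^1_{F^{(m)}}=N_{m+1}+P^{(m+1)},\qquad
 \|P^{(m+1)}\|_{s_{m+1},r_{m+1}}\le\eps_{m+1}.
\]
The corrections $\hat\omega_m=\omega_{m+1}-\omega_m$ and
$\hat\Omega_m=\Omega_{m+1}-\Omega_m$ satisfy
\begin{equation}\label{eq:corrections}
 |\hat\omega_m|+\sup_nn|\hat\Omega_{m,n}|\le C\eps_m .
\end{equation}
The construction preserves reality and holomorphic dependence on $\zeta$.
\end{lemma}
\begin{proof}
We drop the index $m$ and put $\eta=\eps^{1/6}$. Let $R$ be the truncation
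of $P^\low$ to the Fourier modes $|k|\le K$. Let $\hat N$ consist of the
$\theta$-independent multiples of $1$, $y_j$ and $z_n\tilde z_n$ in $R$.
By \eqref{eq:coefficients} and Lemma~\ref{lem:division}, $\hat N$ satisfies
\eqref{eq:corrections}. Each Fourier mode of $P^\low$ has norm at most
$C\eps$ on $D(s,r)$.

The bracket with $N$ multiplies each monomial of $R-\hat N$ by
$-i\delta_{k,l}$ for some $(k,l)\in\cI$. By \eqref{eq:divisors},
\eqref{eq:upgrade} and Lemma~\ref{lem:division}, the equation
$\{N,F\}+R=\hat N$ has a solution with
\[
 \|F\|_{s,r}\le CK^{b+1}\alpha^{-1}\eps\le\eps^{11/12}.
\]
Passing from $r$ to $2\eta r$ increases norms by at most $C\eta^{-2}$.
Together with \eqref{eq:high} and the decay of the Fourier coefficients,
this gives, on $D(s-\sigma,2\eta r)$,
\begin{gather*}
 \|F\|\le C\eps^{7/12},\qquad \|R\|+\|\hat N\|\le CK^b\eps^{2/3},\\
 \|P-R\|\le C\eta\eps+C\eta^{-2}\sigma^{-b}e^{-K\sigma/2}\eps\le C\sigma^{-b}\eps^{7/6}.
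\end{gather*}
Taylor's formula along the flow gives $H\circ X_F^1=N+\hat N+P_+$, where
\[
 P_+=\int_0^1\{(1-t)\hat N+tR,F\}\circ X_F^t\dd t+(P-R)\circ X_F^1 .
\]
Two applications of Lemma~\ref{lem:Lie} show that
\[
 \|P_+\|_{s-5\sigma,\eta r}\le C\sigma^{-2}K^b\eps^{5/4}+C\sigma^{-b}\eps^{7/6}\le\eps^{9/8}.
\]
The last assertion of the lemma follows from the formulas for $F$ and
$P_+$.
\end{proof}

We next choose the parameters. Put $\Xi_{-1}=[1,2]^b$ and
$O_{-1}=\mathcal Q$. Suppose that $H^{(m)}$ has been constructed on
$O_{m-1}$. Define the compact set
\[
 \Xi_m=\bigl\{\zeta\in\Xi_{m-1}:|\delta^m_{k,l}(\zeta)|\ge2\alpha_m
       \text{ for }(k,l)\in\cI,\ |k|\le K_m\bigr\},
\]
and let $O_m$ be its complex $\alpha_m^2$-neighborhood.

For $j<m$, the corrections $\hat\omega_j$ and $\hat\Omega_j$ are
holomorphic on $O_j$, and $\alpha_m^2\le\alpha_j^2/2$. Their gradients on
$O_m$ are thus $O(\eps_j\alpha_j^{-2})$. It follows that $\omega_m$ and
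$\Omega_{m,n}$ have uniformly bounded gradients on $O_m$. Each divisor
therefore varies by at most $CK_m\alpha_m^2\le\alpha_m$ on a ball of radius
$\alpha_m^2$ about a point of $\Xi_m$. So \eqref{eq:divisors} holds on
$O_m$. The frequency bounds in Lemma~\ref{lem:step} follow from
\eqref{eq:initial-frequencies} and \eqref{eq:corrections}, and the lemma
defines $H^{(m+1)}$ on $O_m$. Let $\Xi=\bigcap_m\Xi_m$.

\subsection{Measure estimates}
\begin{proposition}\label{prop:measure}
If $0<\beta<d/(2b+1)$, then $|[1,2]^b\setminus\Xi|\le\exp(-\nu^{-\beta})$
for small $\nu$.
\end{proposition}
\begin{proof}
Choose $\tau>2b$ and $\beta<\beta_1<\beta_2<d/(\tau+1)$. Put
$K_*=\nu^{-\beta_2}$.

\step{Step 1: extension of the frequencies.}
Let $\chi_j$ be a smooth function on $\R^b$ that equals one on $\Xi_j$, is
supported within distance $\alpha_j^2/2$ of $\Xi_j$, and has
$\|\chi_j\|_{C^d}\le C\alpha_j^{-2d}$. Replace $\omega_m$ by
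$\omega_0+\sum_{j<m}\chi_j\hat\omega_j$, and do the same for $\Omega_m$.
This does not change the frequencies on $\Xi_{m-1}$. By Cauchy estimates,
\[
 \sum_j\|\chi_j\hat\omega_j\|_{C^d}\le C\sum_j\eps_j\alpha_j^{-2d}\le\eps_0^{1/2}=\nu^{2d},
\]
and the same bound holds for $n\chi_j\hat\Omega_{j,n}$. Hence, on
$[1,2]^b$,
\begin{equation}\label{eq:Cd}
 \|\omega_m-\mu_J-\nu^d\nabla Z\|_{C^d}\le C\nu^{d+1},\qquad
 \|\Omega_{m,n}-\mu_n\|_{C^d}\le C\nu^d/n .
\end{equation}

\step{Step 2: no resonances of low order.}
If $|k|\le\min(K_*,K_m)$, then (D), \eqref{eq:Cd} and \eqref{eq:K} give
\[
 |\delta^m_{k,l}|\ge\gamma\langle k\rangle^{-\tau}-C\nu^d\langle k\rangle
 \ge\tfrac12\gamma\langle k\rangle^{-\tau}\ge2\alpha_m .
\]
Thus parameters are removed only at steps with $K_m>K_*$, and only by
vectors $k$ with $|k|>K_*$.

\step{Step 3: resonances of high order.}
By (T), the constant matrix $(\partial_i\partial_j^dZ)$ is invertible. For
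each $k$ there is therefore an index $j$ with
$|\partial_j^d(k\cdot\nabla Z)|\ge c|k|$. Let $|k|>K_*$, and let $\psi$ be
either $\operatorname{Re}\delta^m_{k,l}$ or the sum of $k\cdot\omega_m$ and
an integer. By \eqref{eq:Cd},
\[
 |\partial_j^d\psi|\ge\tfrac c2\nu^d|k|-C\nu^d\ge\nu^d\quad\text{on }[1,2]^b .
\]
If a real function on an interval has $d$-th derivative of modulus at least
$\kappa$, the set where its modulus is less than $t$ has measure at most
$C_d(t/\kappa)^{1/d}$; see \cite{Russmann}. Fubini's theorem now gives
\begin{equation}\label{eq:sublevel}
 |\{\zeta\in[1,2]^b:|\psi(\zeta)|<t\}|\le C\nu^{-1}t^{1/d}.
\end{equation}

Fix $k$ with $K_*<|k|\le K_m$. Only vectors $l$ with $[l]\le CK_m$ can give
$|\delta^m_{k,l}|<1$. Put $n_0=\alpha_m^{-1/(2d)}$. At most
$CK_m(n_0+K_m)$ of these vectors are not of the form $e_n-e_{n'}$ with
$n,n'>n_0$. To each of them we apply \eqref{eq:sublevel} with
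$t=2\alpha_m$.

For the other vectors we use $|\Omega_{m,n}-n|\le Cn^{-1/2}$, which follows
from \eqref{eq:asymptotic} and \eqref{eq:Cd}. The inequality
$|\delta^m_{k,l}|<2\alpha_m$ then implies
$|k\cdot\omega_m+n-n'|<Cn_0^{-1/2}$. There are only $CK_m$ possible values
of $n-n'$, and we apply \eqref{eq:sublevel} to each. Summing over $k$,
\[
 |\Xi_{m-1}\setminus\Xi_m|
 \le C\nu^{-1}K_m^{b+2}\bigl(n_0\alpha_m^{1/d}+n_0^{-1/(2d)}\bigr)
 \le\nu^{-1}\eps_m^{c_0},\qquad c_0=\frac1{100d^3}.
\]

\step{Step 4: summation.}
Let $m_*$ be the first index with $K_{m_*}>K_*$. By \eqref{eq:K},
$\log(1/\eps_{m_*})\ge\nu^{-\beta_1}$. Therefore
\[
 |[1,2]^b\setminus\Xi|\le\nu^{-1}\sum_{m\ge m_*}\eps_m^{c_0}
 \le2\nu^{-1}\exp(-c_0\nu^{-\beta_1})\le\exp(-\nu^{-\beta}).\qedhere
\]
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $V$ in a Borel event of probability one on which
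\eqref{eq:asymptotic} and the conclusions of Proposition~\ref{prop:as}
hold. Fix $u_*$ and $J$, and put $\Pi_\nu^*=\nu\,\Xi$. Then
\eqref{eq:measure} is Proposition~\ref{prop:measure}. Let
$\xi=\nu\zeta\in\Pi_\nu^*$.

\step{The limiting normal form.}
Since $F^{(m)}$ equals its low part, \eqref{eq:coefficients} shows that its
norm on the larger domain $D(s_m,s_m/2)$ is still $O(\eps_m^{11/12})$. By
Lemma~\ref{lem:Lie}, its time-one map sends $D(s_{m+1},s_{m+1}/2)$ into
$D(s_m,s_m/2)$ and is $\eps_m^{1/2}$-close to the identity in $C^1$. The
compositions
\[
 \Psi_m=X^1_{F^{(0)}}\circ\dots\circ X^1_{F^{(m-1)}}
\]
therefore converge in $C^1$ on $D(\frac12,\frac14)$. The limit $\Psi$ is
real, holomorphic and symplectic, and it is $O(\nu^{2d})$-close to the
identity in $C^1$.

Near $\{y=0,\ z=0\}$ we have $H^{(0)}\circ\Psi_m=N_m+P^{(m)}$, and the
coefficients of the low part of $P^{(m)}$ are $O(\eps_m)$. Passing to the
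limit,
\begin{equation}\label{eq:final}
 (H^{(0)}\circ\Psi)^\low=\text{const}+\omega_\infty\cdot y
       +\sum_{n\in\cN}\Omega_{\infty,n}z_n\tilde z_n .
\end{equation}
The vector $\omega_\infty$ is real, and each $\Omega_{\infty,n}/\mu_n$ is
real and close to one. For $0<|k|\le K_m$ we have
$|k\cdot\omega_\infty|\ge2\alpha_m-CK_m\eps_m>0$. So the frequencies are
rationally independent.

\step{The torus.}
Let $\mathcal C$ be the composition of $\Psi$, the substitution
\eqref{eq:AA}, the map $\Phi$ and the return to $(u,v)$. The required
embedding is $\theta\mapsto\mathcal C(\theta,0,0)$. It differs from
\eqref{eq:linear-torus} by $O(\nu^{2d+1/2})$ on account of $\Psi$, and by
$O(\nu)$ on account of $\Phi$. Hamiltonian flows preserve the integral of
a primitive of the symplectic form along a loop. The actions of the torus
are therefore those of \eqref{eq:linear-torus}, namely $\xi_j$. This
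proves (i).

By \eqref{eq:final}, the curves $(\theta+\omega_\infty t,0,0)$ satisfy
Hamilton's equations in the weak sense: the contraction of the symplectic
form with the velocity equals the differential of the Hamiltonian. The map
$\mathcal C$ is symplectic up to the factor $\nu$ and has an invertible
differential, so it preserves this identity. In the variables $(u,v)$ the
identity reads $u_t=v$ in $L^2$ and $v_t=-A_Vu-f(u)$ in $H^{-1}$.
Analyticity in time follows from that of the embedding. This proves (ii).

In the variational equation of $H^{(0)}\circ\Psi$ along the torus, the
$y$-component is constant. When it is zero, \eqref{eq:final} shows that the
normal components satisfy
\[
 \dot z_n=-i\Omega_{\infty,n}z_n,\qquad
 \dot{\tilde z}_n=i\Omega_{\infty,n}\tilde z_n .
\]
This pair is elliptic if $\lambda_n>0$ and hyperbolic if $\lambda_n<0$. The
conjugating differential and its inverse are bounded in the energy space,
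uniformly on the torus. This proves (iii).

\step{Odd nonlinearities.}
Intersect the events obtained for $f=u^{2d+1}$, $d\ge1$. Let
$f=f(u)\not\equiv0$ be odd and analytic near zero, with $f'(0)=0$. At
$u_*=0$ we have $W=V$, so \eqref{eq:asymptotic} and (D) do not involve $f$.
The leading term of $f$ is $g_{2d+1}u^{2d+1}$, and $g_{d+1}=0$. Hence
$\mathsf Z$ is a nonzero multiple of the polynomial for $u^{2d+1}$, and (T)
holds. Sections~\ref{sec:BNF} and~\ref{sec:KAM} use only the germ of $f$ at
zero, so they apply.
\end{proof}

\begin{remark}\label{rem:uniform}
The last event covers more than odd functions. For any nonzero analytic
germ $f=f(u)=O(u^2)$, the twist matrix at $u_*=0$ has the form
$g_{2d+1}T'+g_{d+1}^2T''$. The matrices $T'$ and $T''$ depend only on $V$,
$J$ and $d$, and $T'$ is invertible on this event. The conclusions thus
hold there unless $g_{d+1}\ne0$ and the ratio $g_{2d+1}/g_{d+1}^2$ takes
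one of at most $b$ values determined by $V$, $J$ and $d$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The equilibria are the critical points on $H^1_0$ of
\[
 \mathcal J(u)=\tfrac12\langle A_Vu,u\rangle+\int_0^\pi\!\int_0^{u(x)}f(x,s)\dd s\dd x .
\]
Under the hypothesis of (i), $\mathcal J$ is coercive and weakly lower
semicontinuous. At a minimizer $A_W\ge0$, so $h=0$ and
Theorem~\ref{thm:main} applies.

For $f=-u^3$, the functional is even. It satisfies the Palais--Smale
condition, since $\mathcal J(u)-\frac12\mathrm d\mathcal J(u)[u]=\frac14\int u^4$
and the embedding $H^1_0\subset C[0,\pi]$ is compact. It is bounded below
by a positive constant on a small sphere in the positive spectral subspace
of $A_V$, which has finite codimension. It tends to $-\infty$ on every
finite-dimensional subspace. Under these hypotheses the symmetric mountain
pass theorem \cite[Theorem~9.12]{Rabinowitz} gives an unbounded sequence of
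critical values. Each critical value equals $\frac14\int u_*^4$, so the
equilibria are unbounded in $L^\infty$. Applying Theorem~\ref{thm:main} at
each of them proves (ii).
\end{proof}

\end{document}
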